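# Quasiconvergence for reaction–diffusion equations on the line with sign-changing, compactly supported data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Must a bounded solution of $u_t=u_{xx}+f(u)$ on $\mathbb R$ with compactly supported initial datum approach the set of steady states? We show that the answer is yes for every $f\in C^{1,\alpha}$, with no sign, oscillation or nondegeneracy assumption, and that Gaussian decay of the datum suffices. The answer is no for $f\in C^1$, even for arbitrarily small perturbations of $u-u^3$. We also show that convergence to a single steady state can fail for $f\in C^\infty$ and a datum with one sign change.

## 1. Introduction

Consider
$$u_t=u_{xx}+f(u)\quad(x\in\mathbb R,\ t>0),\qquad u(\cdot,0)=u_0,\tag{1}$$
with $f$ locally Lipschitz and $u_0$ bounded and continuous. For a bounded solution, $\omega(u)$ is the set of locally uniform limits of $u(\cdot,t_n)$ with $t_n\to\infty$. The solution is *convergent* if $\omega(u)$ is a single function, and *quasiconvergent* if $\omega(u)$ consists of steady states. A *ground state* is a homoclinic solution of $\varphi''+f(\varphi)=0$, and a *standing wave* is a heteroclinic one.

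### Known results

- Du and Matano [DM] proved convergence when $f(0)=0$ and $u_0\ge0$ has compact support.
- Matano and Poláčik [MP] proved quasiconvergence when $f(0)=0$, $u_0\ge0$ and $u_0(\pm\infty)=0$.
- Poláčik [P1, P2] showed that, for bistable $f$, quasiconvergence can fail for sign-changing data with $u_0(\pm\infty)=0$.
- Pauthier and Poláčik proved quasiconvergence when $u_0$ has distinct limits at $\pm\infty$ [PP1]. For $u_0(\pm\infty)=0$ they assume that all zeros of $f$ are nondegenerate. They then obtain quasiconvergence if $f(0)\ne0$ or $f'(0)<0$ [PP2]. If $f(0)=0<f'(0)$, they obtain it provided $u(\cdot,t)$ has finitely many critical points for some $t$ [PP3].

These results leave open whether compact support alone implies quasiconvergence. As I recall, the question is raised in the survey [P3].

The gap is substantial even for $f(u)=u-u^3$, because the hypothesis of [PP3] fails for a residual set of continuous data supported in $[-1,1]$. To see this, let $G_t$ be the heat kernel. For a suitable $K$,
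$$u(\cdot,t)\ge e^{-Kt}G_t*u_0^+-e^{Kt}G_t*u_0^-,$$
and likewise for $-u$. So an arbitrarily small bump, placed to the right of the rest of the support, fixes the sign of $u(x,n)$ for large $x$. Thus for all $n,k\in\mathbb N$, the data for which $u(\cdot,n)$ takes both signs in $(k,\infty)$ form an open dense set.

### New results

**Theorem 1.** Let $0<\alpha\le1$. Assume that $f\in C^{1,\alpha}_{\rm loc}(\mathbb R)$, or that $f$ is locally Lipschitz, $f(0)=0$, and $f$ is $C^{1,\alpha}$ near $0$. Let $|u_0(x)|\le Ce^{-\varepsilon x^2}$ for some $C,\varepsilon>0$.

If the solution of (1) is bounded, then it is quasiconvergent. Each element of $\omega(u)$ is a constant, a ground state or a standing wave. If there is no standing wave and $f$ vanishes on no interval, then $u$ is convergent.

**Theorem 2.** For every $\varepsilon>0$ there are $f\in C^1(\mathbb R)\cap C^\infty(\mathbb R\setminus\{0\})$ and an even $u_0\in C_c^\infty(\mathbb R)$ such that:

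1. the function $f(s)-(s-s^3)$ is supported in $[-\varepsilon,\varepsilon]$ and has $C^1$ norm at most $\varepsilon$;
2. the zeros of $f$ are $0,\pm1$, and they are nondegenerate;
3. $|u|\le1$, and $\omega(u)$ contains $1$, $-1$, and a function that is not a steady state.

**Theorem 3.** There are $f\in C^\infty(\mathbb R)$ with $f(0)=0$, and $u_0\in C_c^\infty(\mathbb R)$ with exactly one sign change, for which $u$ is bounded but not convergent.

So in Theorem 1 one can neither replace $C^{1,\alpha}$ by $C^1$ nor obtain convergence in general.

### Method

The starting point is an idea of Cai, Lou and Zhou [CLZ, §2.5]. They show that a free boundary crosses each point only finitely often, by counting intersections with a steady state on a bounded interval. The count survives contact at the ends of the interval, because the slope there controls how intersections enter or leave. Lemma 5 is a form of this mechanism for (1). We apply it between two critical points of a periodic steady state.

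The slopes are controlled by reflection, as in [CM, PP1], and the use of periodic orbits follows [MP, PP1]. The obstacle is that $u$ may intersect its reflection infinitely often at all times. Proposition 4 overcomes this by finding a ray that these intersections eventually never cross.

## 2. Standard tools

Write $F(s)=\int_0^sf$. The set $\omega(u)$ is nonempty, compact and connected in $C^1_{\rm loc}$. Each of its elements is $U(\cdot,0)$ for an entire solution $U$ that is a $C^1_{\rm loc}(\mathbb R^2)$ limit of time translates of $u$.

The difference of two bounded solutions satisfies
$$w_t=w_{xx}+p(x,t)w,\qquad p\in L^\infty.\tag{2}$$
A *multiple zero* is a point where $w=w_x=0$. We use the following published results.

**(Z1)** [A, C; see also PP2, §2.1]. Let $w\not\equiv0$ solve (2) and have no zeros on two continuous curves $x_-(t)<x_+(t)$. Then the number $Z(t)$ of zeros between the curves is finite and nonincreasing. If there is a multiple zero between them at time $t_0$, then $Z(t)>Z(t_0)$ for $t<t_0$. For bounded $w$ the same holds on all of $\mathbb R$ if $w(\cdot,0)$ has $N<\infty$ sign changes, and then $Z(t)\le N$ for $t>0$.

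**(Z2)** [DM, Lemma 2.6]. Let $w_n\to w$ in $C^1_{\rm loc}$, where $w\not\equiv0$ solves (2) and has a multiple zero at $(x_0,t_0)$. Then for large $n$, $w_n$ has a multiple zero at some $(x_n,t_n)\to(x_0,t_0)$.

**(U)** [EKPV, Theorem 1]. If $w\in C([0,T];L^2)\cap L^2(0,T;H^1)$ solves (2) on $\mathbb R$ and $e^{x^2/4T}w(\cdot,T)\in L^2(\mathbb R)$, then $w\equiv0$.

**(S)** [AW, applied to a smooth minorant of $f$]. Suppose $f(0)=f(\gamma)=0$, $f>0$ on $(0,\gamma)$, and $f(s)\ge bs$ for small $s\ge0$, where $b>0$. Then every solution $v$ with $0\le v_0\le\gamma$, $v_0\not\equiv0$, tends to $\gamma$ uniformly in $|x|\le ct$, for each $0\le c<2\sqrt b$.

We need a consequence of (S).

**(S′)** For such $f$ and $c$, an entire solution with $0\le U\le\gamma$ and $\inf_tU(ct,t)>0$ is identically $\gamma$.

Indeed, $U_x$ is bounded, so $U(ct+\cdot,t)\ge v_0$ for all $t$ and one fixed bump $v_0$. Hence $U(x,t)\ge v(x-ct+cs,s)\to\gamma$ as $s\to\infty$.

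## 3. A ray without zeros

**Proposition 4.** Let $w$ be a solution of (2) on $\mathbb R\times(0,\infty)$ that is odd in $x$ and continuous up to $t=0$, with $w_0=w(\cdot,0)\not\equiv0$. Suppose that for some $B,C,\tau>0$ and $0<\beta<1$,
$$|w|\le Ce^{Bt}e^{-\frac{x^2}{4(t+\tau)}},\qquad |pw|\le Ce^{Bt}e^{-\frac{x^2}{4\beta(t+\tau)}}.\tag{3}$$
Then there is $c>0$ such that $w(\pm ct,t)\ne0$ for all large $t$.

*Proof.* Put $g=pw$, so that
$$w(t)=G_t*w_0+\int_0^tG_{t-s}*g(s)\,ds.\tag{4}$$
Let $\sigma(\mu)=\beta\mu^2+B+1$. Completing the square in (3) gives, for $\mu>0$ and $j=1,2$,
$$\|e^{\mu x}w_0\|_{L^j}\le Ce^{\tau\mu^2},\qquad\|e^{\mu x}g(s)\|_{L^j}\le Ce^{\tau\mu^2}e^{\sigma(\mu)s},\tag{5}$$
with $C$ independent of $\mu$ and $s$.

Write $\hat h(z)=\int e^{zx}h(x)\,dx$. By (5), the function
$$W(z)=\hat w_0(z)+\int_0^\infty e^{-z^2s}\hat g(z,s)\,ds$$
is holomorphic in
$$\Omega=\{\mu+i\eta:\ \mu>0,\ \mu^2-\eta^2>\sigma(\mu)\}.$$
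Since $\beta<1$, this set is connected and meets the real axis in a half-line.

*Step 1: $W$ gives the asymptotics along rays.* Let $\mu\in\Omega$ be real. We have the identity
$$e^{\mu^2t}G_{t-s}(2\mu t-y)=e^{\mu y-\mu^2s}G_{t-s}(y-2\mu s).$$
Inserting it in (4) gives
$$\begin{aligned}\sqrt{4\pi t}\,e^{\mu^2t}w(2\mu t,t)={}&\int e^{\mu y-y^2/4t}w_0(y)\,dy\\&+\int_0^t\!\!\int\sqrt{\tfrac t{t-s}}\;e^{-\frac{(y-2\mu s)^2}{4(t-s)}}\,e^{\mu y-\mu^2s}g(y,s)\,dy\,ds.\end{aligned}$$
By (5), the part $s>t/2$ is $O(te^{-(\mu^2-\sigma(\mu))t/2})$. Dominated convergence applies to the rest. Therefore
$$\sqrt{4\pi t}\,e^{\mu^2t}w(2\mu t,t)\to W(\mu)\qquad(t\to\infty).$$
Since $w$ is odd, it suffices to find a real $\mu\in\Omega$ with $W(\mu)\ne0$.

*Step 2: such a $\mu$ exists.* Otherwise $W\equiv0$ in $\Omega$. Choose $T$ so large that $T':=\beta T+\tau<T$. Fix any $\mu>0$, and write $\sigma=\sigma(\mu)$ and $z=\mu+i\eta$. By (4),
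$$\hat w(z,T)=e^{z^2T}\hat w_0(z)+\int_0^Te^{z^2(T-s)}\hat g(z,s)\,ds.$$
We use this formula when $\operatorname{Re}z^2\le\sigma+1$. When $\operatorname{Re}z^2>\sigma+1$, we have $z\in\Omega$, and $W(z)=0$ turns it into
$$\hat w(z,T)=-\int_T^\infty e^{z^2(T-s)}\hat g(z,s)\,ds.$$
In both cases
$$|\hat w(z,T)|\le e^{(\sigma+1)T}\Big(|\hat w_0(z)|+\int_0^\infty e^{-(\sigma+1)s}|\hat g(z,s)|\,ds\Big).$$
Take the $L^2$ norm in $\eta$. Plancherel's theorem, Minkowski's inequality and (5) give
$$\|e^{\mu x}w(T)\|_{L^2}\le C_Te^{T'\mu^2}\qquad\text{for all }\mu>0.$$
With $\mu=k/(2T')$ this yields
$$\|w(T)\|_{L^2(k,k+1)}\le C_Te^{-k^2/4T'}\qquad(k\ge1).$$
Since $T'<T$ and $w$ is odd, $e^{x^2/4T}w(T)\in L^2(\mathbb R)$. By (3) and (4), $w\in C([0,T];L^2)\cap L^2(0,T;H^1)$. So (U) gives $w_0\equiv0$, a contradiction. ∎

## 4. Proof of Theorem 1

We first prove the counting lemma. Related boundary versions of (Z1) appear in [L] and [PP1, §3].

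**Lemma 5.** Let $w$ solve (2), and let $x_-<x_+$. Suppose $w_x(x_\pm,t)\ne0$ for all $t\ge T$. Then $w(\cdot,t)$ has no multiple zero in $[x_-,x_+]$ for large $t$.

*Proof.* Extend $w(\cdot,t)|_{[x_-,x_+]}$ to $\mathbb R$ by its tangent lines at $x_\pm$. Let $N(t)$ be the number of zeros of the extension.

Fix $t_0>T$. Choose $x_-<y_-<y_+<x_+$ such that, at time $t_0$, $w(y_\pm)\neq0$ and $w_x\ne0$ on $[x_-,y_-]\cup[y_+,x_+]$. These properties persist for $t$ near $t_0$.

On $[y_+,\infty)$ the extension is strictly monotone and unbounded. It has one zero there if $ww_x(y_+,t)<0$, and none otherwise. This number is constant for $t$ near $t_0$, and the same holds on $(-\infty,y_-]$. On $(y_-,y_+)$ we apply (Z1).

Thus $N$ is finite and nonincreasing on $(T,\infty)$, and it drops whenever a multiple zero occurs in $[x_-,x_+]$. This can happen only finitely often after time $T+1$. ∎

Now let $u$ be as in Theorem 1, with $u_0\not\equiv0$. (If $u_0\equiv0$, then $u$ is a bounded solution of a scalar ODE and converges.) Modifying $f$ outside a large interval, we may assume that $f(s)=s$ for large $|s|$. Let $K$ be the Lipschitz constant of $f$.

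Call $\lambda$ *regular* if $u_0$ is not even about $\lambda$. All but at most one $\lambda$ are regular, because $u_0$ is not periodic.

**Step 1: reflection.** Let $\theta'=f(\theta)$ with $\theta(0)=0$. Then $|u-\theta|\le e^{Kt}G_t*|u_0|$. In particular $\theta(t)=u(\infty,t)$ is bounded. For a fixed regular $\lambda$, put $u_\pm(x,t)=u(\lambda\pm x,t)$. There are $C,\tau>0$ such that
$$|u_\pm-\theta|\le Ce^{Kt}e^{-x^2/4(t+\tau)}.$$
Define
$$w=(u_+-u_-)\exp\Big(-\int_0^tf'(\theta(s))\,ds\Big).$$
This function is odd, $w(\cdot,0)\not\equiv0$, and it solves (2) with
$$p=\frac{f(u_+)-f(u_-)}{u_+-u_-}-f'(\theta),$$
where we set $p=0$ if $u_+=u_-$. We have $|p|\le2K$ and
$$|p|\le C\big(|u_+-\theta|+|u_--\theta|\big)^\alpha.$$
Under the second hypothesis on $f$, we have $\theta\equiv0$. The last bound then follows from the regularity near $0$ when both $u_\pm$ are small, and from $|p|\le2K$ otherwise.

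So (3) holds with $\beta=1/(1+\alpha)$ and $B=3K$. By Proposition 4 and (Z1), the number of zeros of $w(\cdot,t)$ in $(-ct,ct)$ is eventually finite and constant, and these zeros are then simple. One of them is $x=0$. Hence
$$\text{for every regular }\lambda,\qquad u_x(\lambda,t)\ne0\ \text{ for all large }t.\tag{6}$$

It also follows that **$\omega(u)$ contains no nonconstant periodic function.** Suppose $\psi\in\omega(u)$ were one, and choose a regular $\lambda$ with $\psi'(\lambda)\ne0$. Then $\psi(\lambda+x)-\psi(\lambda-x)$ has a simple zero at every multiple of the period. The number of zeros of $w$ in $(-ct,ct)$ would therefore be unbounded as $t\to\infty$.

**Step 2: the Hamiltonian is constant on $\omega(u)$.** Put $H(s,q)=q^2/2+F(s)$. By connectedness,
$$I=\{H(\varphi(x),\varphi'(x)):\varphi\in\omega(u),\ x\in\mathbb R\}$$
is an interval. Suppose it has positive length. The critical values of $F\in C^1(\mathbb R)$ have measure zero, so $I$ contains a value $E$ that is not critical. The level set $\{H=E\}$ is a compact curve containing no equilibrium of $\varphi''+f(\varphi)=0$. Hence it is a union of nonconstant periodic orbits.

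There are therefore $\varphi\in\omega(u)$ and a nonconstant periodic steady state $\psi$ such that $\varphi-\psi$ has a multiple zero $x_0$. By Step 1, $\varphi\not\equiv\psi$. By (Z2), $u-\psi$ has multiple zeros $(x_n,t_n)$ with $x_n\to x_0$ and $t_n\to\infty$.

Choose critical points $x_-<x_0<x_+$ of $\psi$ that are regular in the above sense. By (6),
$$(u-\psi)_x(x_\pm,t)=u_x(x_\pm,t)\ne0\qquad\text{for large }t.$$
This contradicts Lemma 5. So $I$ is a single point $\{E\}$.

**Step 3: quasiconvergence.** Let $U$ be an entire solution in $\omega(u)$. Differentiating $H(U,U_x)=E$ in $x$ gives $U_xU_t=0$. On the open set $\{U_t\ne0\}$ we thus have $U_x=0$, hence $U_t=f(U)$ and $F(U)=E$. Differentiating the last identity in $t$ gives $U_t^2=0$. So this open set is empty, and $U$ is a steady state.

A bounded steady state is constant, periodic, a ground state or a standing wave. Nonconstant periodic ones were excluded in Step 1.

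**Step 4: convergence.** Suppose $\omega(u)$ contains a ground state $\varphi$, with critical point $x_0$. For regular $\lambda\ne x_0$, (6) shows that $u_x(\lambda,t)$ eventually has the sign of $\varphi'(\lambda)$. This sign changes at $x_0$. So every element of $\omega(u)$ has a critical point at $x_0$, and is determined by its value there. These values form an interval on which $F=E$. Since $F'(\varphi(x_0))\neq0$, the interval is a point, and $\omega(u)=\{\varphi\}$.

If $\omega(u)$ contains neither a ground state nor a standing wave, it is a connected set of zeros of $f$. This is a single point when $f$ vanishes on no interval. ∎

## 5. Proof of Theorem 2

If the one-sided slopes of $f$ at $0$ differ, however slightly, a tiny outermost bump of the favoured sign eventually takes over the whole solution. We prove this first, and then use it infinitely often with alternating signs.

### 5.1 The takeover lemma

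Call a locally Lipschitz $f$ *admissible* if
$$sf(s)>0\ \ (0<|s|<1),\qquad f(s)=s-s^3\ \ (|s|\ge\tfrac12),\qquad\int_{-1}^1f=0.$$
Then $f(0)=0$, and $F<F(1)=F(-1)$ on $(-1,1)$. There is a standing wave $\phi$ from $-1$ to $1$ with $\phi'>0$. For $0<m<1$, the steady state $\psi_m$ with $\psi_m(0)=m$ and $\psi_m'(0)=0$ is periodic, has maximum $m$, and changes sign.

**Lemma 6.** Let $f$ be admissible. Suppose that for some $0<a<b$ and $0<r<1$,
$$f(s)\ge as\ \text{ on }[-1,0],\qquad f(s)\ge bs\ \text{ on }[0,r].$$
Let $u_0$ be even with $|u_0|\le1$, and suppose that $u_0\ge0$ and $u_0\not\equiv0$ on some half-line $[L,\infty)$. Then $u(\cdot,t)\to1$ locally uniformly.

*Proof.* Until the last paragraph we do not use evenness, and we translate so that $L=0$.

*Step 1: moving frames.* For $\mu>0$ put
$$E_\mu(x,t)=e^{-\mu x+(\mu^2+a)t},\qquad v_\mu(\xi,t)=\frac u{E_\mu}(2\mu t+\xi,t).$$
We have $f(s)\ge a\min(s,0)$ on $[-1,1]$ and $u_0\ge-E_\mu(\cdot,0)$. Comparison gives $u\ge-E_\mu$. It follows that
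$$(\partial_t-\partial_x^2)(u+E_\mu)=f(u)+aE_\mu\ge0.$$
Equivalently, $1+v_\mu$ is a nonnegative supersolution of $y_t=y_{\xi\xi}-ay$. Hence
$$1+v_\mu(\cdot,t+1)\ge e^{-a}G_1*\big(1+v_\mu(\cdot,t)\big).\tag{7}$$
Since $v_\mu(\xi,0)=e^{\mu\xi}u_0(\xi)$, we conclude that $v_\mu(\cdot,1)\to\infty$ locally uniformly as $\mu\to\infty$.

*Step 2: positivity passes to slower frames.* Fix $0<d<\sqrt{b-a}$, and set $k=\sqrt{b-a-d^2}$ and $\mu_*=\sqrt{a+d^2}$. Fix $A>2d/k$. Let $\Phi$ be the solution of
$$\Phi''-2d\Phi'+(b-a)\Phi^+=0$$
that equals $Ae^{d\zeta}\sin k\zeta$ on $[0,\pi/k]$. Outside this interval $\Phi<0$, and
$$\Phi(-\infty)=-\frac{Ak}{2d}<-1,\qquad\Phi(+\infty)=-\infty.$$
Let $J\supset[0,\pi/k]$ be the compact interval at whose ends $\Phi=-1$.

Call $\mu$ *good* if for some $t_0>0$,
$$v_\mu(\zeta,t_0)\ge\Phi(\zeta)\quad\text{and}\quad E_\mu(2\mu t_0+\zeta,t_0)\,|\Phi(\zeta)|\le r\qquad(\zeta\in J).$$
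By Step 1, all large $\mu$ are good, with $t_0=1$.

Suppose $\mu$ is good and $\nu:=\mu-d\ge\mu_*$. Consider the strip
$$x=2\nu t+2dt_0+\zeta,\qquad\zeta\in J,\ t\ge t_0,$$
and on it the function $\underline u=E_\mu\Phi(\zeta)$. Direct calculation gives
$$\underline u_t-\underline u_{xx}=a\underline u+(b-a)\underline u^+,\qquad E_\mu(x,t)=E_\mu(2\mu t_0+\zeta,t_0)\,e^{(\mu_*^2-\nu^2)(t-t_0)}.$$
Thus $|\underline u|\le r$, and $\underline u$ is a subsolution of (1). It lies below $u$ at time $t_0$, and it equals $-E_\mu\le u$ on the sides of the strip. Therefore
$$u\ge E_\mu\Phi(\zeta)\quad\text{in the strip}.\tag{8}$$

In the strip, $E_\mu/E_\nu$ is $e^{d^2t}$ times a positive continuous function of $\zeta$. So (8) shows that $v_\nu(\cdot,t)\to\infty$ uniformly on some fixed interval. By (7), $v_\nu(\cdot,t)\to\infty$ locally uniformly on $\mathbb R$. Also
$$E_\nu(2\nu t+\zeta,t)=e^{-\nu\zeta-(\nu^2-a)t}\to0.$$
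Hence $\nu$ is good.

Descending from $\mu_*+Nd$ with $N$ a large integer, we find that $\mu_*+d$ is good. For this value $E_\mu$ is constant in time at fixed $\zeta$. So (8) gives, for some $x_1$,
$$\liminf_{t\to\infty}u(x_1+ct,t)>0,\qquad c:=2\mu_*\in(2\sqrt a,2\sqrt b).\tag{9}$$

*Step 3: exponential approach to $1$ along a ray.* Fix $2\sqrt a<c_1<c_2<c$. Since $u\ge-E_{\sqrt a}$, the negative part of $u$ tends to $0$ uniformly in $x\ge c_1t$. By (9) and (S′), every entire solution obtained as a limit along the ray $x=x_1+ct$ equals $1$. Thus $u(ct+\cdot,t)\to1$ locally uniformly.

Choose $R>0$ with $\psi_{0.9}(\pm R)<0$. For large $s$ we have $u(\cdot,s)\ge\psi_{0.9}(\cdot-cs)$ on $[cs-R,cs+R]$. By comparison, this inequality persists for $t\ge s$ as long as $cs-R\ge c_1t$. Taking $s=x/c$, we obtain
$$u(x,t)\ge0.9\qquad\text{for }c_1t+R\le x\le ct\text{ and }t\text{ large}.$$
In this region $y=1-u$ satisfies $y_t\le y_{xx}-y$.

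For a small $\delta\in(0,\frac12]$ and all large $t$, the region contains the rectangle
$$\{(x,s):|x-c_2t|\le\delta t,\ (1-\delta)t\le s\le t\}.$$
Comparing $y$ there with $e^{(1-\delta)t-s}+2e^{-\delta t}\cosh(x-c_2t)$ gives
$$1-u(c_2t,t)\le3e^{-\delta t}.\tag{10}$$

*Step 4: a Fife–McLeod barrier [FM].* Take $t_1$ so large that (10) holds for $t\ge t_1$ and $3e^{-\delta t_1}\le0.1$. Put
$$q=0.1\,e^{-\delta(t-t_1)},\qquad\xi'=Mq,\qquad\underline u=\phi(x-\xi(t))-q(t).$$
Then
$$\underline u_t-\underline u_{xx}-f(\underline u)=-Mq\phi'+\delta q+f(\phi)-f(\phi-q).$$
Where $|\phi|\ge0.9$, this is nonpositive because $f'(s)\le-\frac12$ for $|s|\ge0.8$. Where $|\phi|\le0.9$, it is nonpositive for large $M$, because $\phi'$ has a positive lower bound.

Choose $\xi(t_1)$ so large that $\underline u(x,t_1)\le-1$ for $x\le c_2t_1$. By (10), $\underline u\le u$ on the ray $x=c_2t$. Hence $\underline u\le u$ for $x\le c_2t$ and $t\ge t_1$. Note that $\xi(t)$ has a finite limit.

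Return to the original coordinates. By evenness, every element of $\omega(u)$ lies above $\phi(|x|-\xi_0)$ for some fixed $\xi_0$. This function is the maximum of two steady states, so the solution $V$ starting from it increases to a steady state $\psi$. We have $-1<\psi\le1$ and $\psi(\pm\infty)=1$, so $\psi'^2/2+F(\psi)=F(1)$. Thus $\psi$ has no minimum in $(-1,1)$, and $\psi\equiv1$. Every entire solution $U$ in $\omega(u)$ satisfies $U(\cdot,0)\ge V(\cdot,s)$ for all $s>0$. Hence $\omega(u)=\{1\}$. ∎

### 5.2 The construction

**The nonlinearities.** Choose $h$ supported in $[0,1]$ and smooth on $[0,\infty)$, with
$$h(s)=s\ \text{ for small }s\ge0,\qquad|h(s)|\le|s|,\qquad\int h=0.$$
Fix a small $\kappa\in(0,\frac12]$. Put $a_{-1}=1$ and $a_n=1+\kappa(1-2^{-n})$ for $n\ge0$. Given numbers $0<r_n\le2^{-n}\kappa$, define
$$f_0(s)=s-s^3,\qquad f_n(s)=f_{n-1}(s)+(-1)^n(a_n-a_{n-2})\,r_n\,h\big((-1)^ns/r_n\big).$$
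The $n$th correction is supported on the side $(-1)^ns\ge0$, and the coefficients on each side telescope. Hence $f_n(s)/s\ge1-s^2-\kappa>0$ for $0<|s|\le\frac12$, and $f_n$ is admissible. For $n\ge1$ we also have
$$\frac{f_n(s)}s\to a_n\ \text{ as }(-1)^ns\downarrow0,\qquad\frac{f_n(s)}s\le a_{n-1}<a_n\ \text{ for }(-1)^ns<0.\tag{11}$$

The $f_n$ are uniformly Lipschitz on $[-1,1]$. The sum of the corrections converges in $C^1$ on each closed half-line, and it is locally finite away from $0$. Both one-sided derivatives of $f=\lim f_n$ at $0$ equal $1+\kappa$. So $f\in C^1(\mathbb R)\cap C^\infty(\mathbb R\setminus\{0\})$, and $f$ is admissible. For small $\kappa$, assertions 1 and 2 of Theorem 2 hold.

**The data.** Let $\ell_n=1-2^{-n-1}$. Choose smooth even functions $\chi_n\ge0$, $\chi_n\not\equiv0$, with $\chi_0$ supported in $|x|<\ell_0$ and $\chi_n$ supported in $\ell_{n-1}<|x|<\ell_n$. Given $\epsilon_n>0$ with $\epsilon_n\|\chi_n\|_{C^n}\le2^{-n}$, let $u^n$ be the solution with nonlinearity $f_n$ and datum
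$$u_0^n=\sum_{j=0}^n(-1)^j\epsilon_j\chi_j.$$
For any such parameters, $u^n\to(-1)^n$ locally uniformly as $t\to\infty$. For $n=0$ this is (S). For $n\ge1$ it follows from (11) and Lemma 6, applied to $(-1)^nu^n$.

Now choose the parameters inductively. Given $u^n$, choose $T_n\ge T_{n-1}+1$ (with $T_{-1}=0$) such that
$$|u^n(x,T_n)-(-1)^n|\le2^{-n-2}\qquad(|x|\le n).$$
Next, note that $\|f_{n+1}-f_n\|_\infty\le r_{n+1}$. By continuous dependence, we can take $r_{n+1}$ and $\epsilon_{n+1}$ so small that
$$|u^{n+1}-u^n|\le2^{-n-3}\quad\text{on }\mathbb R\times[0,T_n].$$
Then $u=\lim u^n$ solves (1) with nonlinearity $f$ and an even datum $u_0\in C_c^\infty$. We have $|u|\le1$, and $|u-u^n|\le2^{-n-2}$ up to time $T_n$. In particular $\pm1\in\omega(u)$.

**A nonstationary limit.** Fix $n\ge1$. For $0\le j\le n$ we have $(-1)^ju^n(0,T_j)\ge\frac12$. So $u^n(0,\cdot)$ vanishes in each interval $(T_{j-1},T_j)$ with $1\le j\le n$. By evenness, each such zero is multiple, and the number of zeros of $u^n(\cdot,T_j)$ is even.

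The datum $u_0^n$ has $2n$ sign changes. By (Z1), the number of zeros drops by at least two across each of these intervals. Hence $u^n(\cdot,t)$ has at most two zeros for $t\ge T_{n-1}$.

Choose $t_n\in[T_{n-1},T_n]$ with $u^n(0,t_n)=\frac12$. Along a subsequence, $u(\cdot,t_n)$ and $u^n(\cdot,t_n)$ have a common limit $\varphi\in\omega(u)$. It is even, has at most two sign changes, and satisfies $\varphi(0)=\frac12$. The only even steady state with this value at $0$ is $\psi_{1/2}$, which changes sign infinitely often. So $\varphi$ is not a steady state. ∎

## 6. Proof of Theorem 3

In this section $f_0\in C^\infty(\mathbb R)$ is odd, positive on $(0,1)$, zero on $[1,\infty)$, and equal to $s$ near $0$. Let $F_0(s)=\int_0^sf_0$.

**Step 1: a datum for which both signs survive.** For $0<m<1$ and $\kappa\ge0$, consider
$$\Phi''+\Phi'+f_0(\Phi)+\kappa\min(\Phi,0)=0,\qquad\Phi(0)=m,\quad\Phi'(0)=0.$$
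For $\zeta>0$, $\Phi$ decreases while it is positive. It reaches $0$ at a finite point $\zeta_2$, because the equation $\Phi''+\Phi'+\Phi=0$ is oscillatory.

Take first $\kappa=0$. The energy $\Phi'^2/2+F_0(\Phi)$ has derivative $-\Phi'^2$. Moving left from $\zeta=0$, $\Phi$ therefore falls to $0$ and arrives with energy at least
$$F_0(m)+\int_0^m\sqrt{2(F_0(m)-F_0(s))}\,ds.$$
Fix $m$ so close to $1$ that this exceeds $\max F_0=F_0(1)$. Then $\Phi\to-\infty$ as $\zeta\to-\infty$. By continuous dependence, we can fix a small $\kappa>0$ and a point $\zeta_1<0$ with $\Phi(\zeta_1)=-2$ and $\Phi<1$ on $[\zeta_1,\zeta_2]$.

Fix $x_0>-\zeta_1$. Choose an odd $u_0\in C_c^\infty$ with $0\le u_0<1$ on $(0,\infty)$ and $u_0(x_0+\cdot)\ge\Phi$ on $[\zeta_1,\zeta_2]$. Let $f$ be smooth, with
$$f(s)=s\text{ near }0,\qquad f(\pm2)=0,\qquad0\le\frac{f(s)-f_0(s)}s\le\kappa\quad(s\ne0).\tag{12}$$
Then $|u|\le2$. We claim that for all $t>0$,
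$$u>0\ \text{ on }[x_0+t,\infty),\qquad u<0\ \text{ on }(-\infty,-x_0-t].\tag{13}$$

By (Z1), $u(\cdot,t)$ has at most one zero. So (13) holds as long as $u(x_0+t,t)>0>u(-x_0-t,t)$. During that time, we can compare both $u(x,t)$ and $-u(-x,t)$ with the subsolution $\Phi(x-x_0-t)$ on the strip $\zeta_1\le x-x_0-t\le\zeta_2$. This gives $u(x_0+t,t)\ge m$ and $u(-x_0-t,t)\le-m$. Hence the strict inequalities never fail, and (13) follows.

**Step 2: the phase with larger $F$ wins.** Assume in addition that, for some $\gamma_+\in[1,2]$ and $\gamma_-\in[-2,-1]$,
$$f(\gamma_\pm)=0,\qquad sf(s)>0\ \text{ on }(\gamma_-,\gamma_+)\setminus\{0\}.$$
Then $\gamma_-\le u\le\gamma_+$. We show that $u\to\gamma_+$ locally uniformly if $F(\gamma_+)>F(\gamma_-)$. By symmetry, $u\to\gamma_-$ if the inequality is reversed.

Consider a small multiple of one positive arch of
$$e^{-3\zeta/4}\sin(\sqrt7\,\zeta/4),\qquad\zeta=x-x_0-\tfrac32t\ge0.$$
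It solves the equation in (1) on its strip, and by (13) it stays below $u$ for $t\ge1$. So (13) and (S′) give $u(\frac32t+\cdot,t)\to\gamma_+$ locally uniformly.

Choose $m'\in(0,\gamma_+)$ with $F(m')>F(\gamma_-)$. The steady state with maximum $m'$ falls to $\gamma_-$ at a finite distance on both sides. Extended by $\gamma_-$, it is a subsolution, and a translate of it lies below $u$ at some time.

The solution starting from this translate increases to a steady state $\psi$ with values in $[\gamma_-,\gamma_+]$ and $\psi'^2/2+F(\psi)\ge F(m')$. Thus $|\psi'|$ has a positive lower bound wherever $\psi\le0$. Since $\psi$ is bounded, it must be positive. It is then concave, hence constant, so $\psi\equiv\gamma_+$. This proves the claim.

**Step 3: alternating the winner.** Put $b_{-1}=1$ and $A_{-1}=0$. For $n\ge0$ put
$$b_n=2-2^{-n},\qquad A_n=\epsilon\sum_{j=1}^n2^{-j^2}.$$
Let $\rho\ge0$ be smooth, positive exactly on $(0,1)$, with integral $1$. For $n\ge1$ and $0<r_n\le\frac12$, set $L_n=b_n-b_{n-2}+r_n\ge2^{-n}$ and
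$$g_n(s)=\frac{A_n-A_{n-2}}{L_n}\,\rho\Big(\frac{b_n-s}{L_n}\Big),\qquad f_n(s)=f_{n-1}(s)+(-1)^ng_n\big((-1)^ns\big).$$
The function $g_n$ is positive exactly on $(b_{n-2}-r_n,b_n)\subset(\frac12,2)$, and
$$\|g_n\|_{C^j}\le C_j\,\epsilon\,2^{-(n-1)^2+n(j+1)}.$$
So $f=\lim f_n$ is smooth. For a small fixed $\epsilon>0$, all $f_n$ satisfy (12), whatever the $r_n$ are.

The first zeros of $f_n$ on the two sides of $0$ are $(-1)^nb_n$ and $(-1)^{n-1}b_{n-1}$. The primitive of $f_n$ takes the values $F_0(1)+A_n$ and $F_0(1)+A_{n-1}$ at these points. By Step 2, the solution $u^n$ with nonlinearity $f_n$ and datum $u_0$ tends to $(-1)^nb_n$.

Given $r_1,\dots,r_n$, choose $T_n\ge T_{n-1}+1$ (with $T_0=0$) such that
$$|u^n(x,T_n)-(-1)^nb_n|\le2^{-n}\qquad(|x|\le n).$$
Since $(-1)^{n+1}u^n\le b_{n-1}$, the choice $r_{n+1}=0$ would give $u^{n+1}=u^n$. So for small $r_{n+1}>0$ we have $|u^{n+1}-u^n|\le2^{-n}$ on $\mathbb R\times[0,T_n]$.

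The limit $u=\lim u^n$ solves (1) with nonlinearity $f$ and datum $u_0$. It satisfies $|u|\le2$, and both constants $\pm2$ belong to $\omega(u)$. ∎

## References

[A] S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).

[AW] D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).

[CLZ] J. Cai, B. Lou, M. Zhou, Asymptotic behavior of solutions of a reaction diffusion equation with free boundary conditions, arXiv preprint, June 2014.

[C] X.-Y. Chen, A strong unique continuation theorem for parabolic equations, *Math. Ann.* 311 (1998).

[CM] X.-Y. Chen, H. Matano, Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations, *J. Differential Equations* 78 (1989).

[DM] Y. Du, H. Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, *J. Eur. Math. Soc.* 12 (2010).

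[EKPV] L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, Hardy uncertainty principle, convexity and parabolic evolutions, *Comm. Math. Phys.* 346 (2016); arXiv:1506.05670.

[FM] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).

[L] B. Lou, The zero number diminishing property under general boundary conditions, arXiv:1809.00309.

[MP] H. Matano, P. Poláčik, Dynamics of nonnegative solutions of one-dimensional reaction-diffusion equations with localized initial data. Part I, *Comm. Partial Differential Equations* 41 (2016).

[P1] P. Poláčik, Examples of bounded solutions with nonstationary limit profiles for semilinear heat equations on $\mathbb R$, *J. Evol. Equ.* 15 (2015).

[P2] P. Poláčik, Threshold behavior and non-quasiconvergent solutions with localized initial data for bistable reaction-diffusion equations, *J. Dynam. Differential Equations* 28 (2016).

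[P3] P. Poláčik, Convergence and quasiconvergence properties of solutions of parabolic equations on the real line: an overview, in *Patterns of Dynamics*, Springer, 2017.

[PP1] A. Pauthier, P. Poláčik, Large-time behavior of solutions of parabolic equations on the real line with convergent initial data, arXiv:1711.01499.

[PP2] A. Pauthier, P. Poláčik, same title, II: equal limits at infinity, arXiv:2001.10219.

[PP3] A. Pauthier, P. Poláčik, same title, III: unstable limit at infinity, arXiv:2112.11160.
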